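\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,caption}

\newtheorem{mainthm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\tr}{tr}

\title{Wave equations and rationality of complete growth series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
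We study when the complete growth series of a group $G$ is rational over the group ring $\Z G$. For a virtually $2$-step nilpotent group with any finite symmetric generating set, this happens only if the group is virtually abelian. It never happens for the unitriangular groups $\UT_n(\Z)$, $n\ge3$. In arbitrary step we prove the converse to Liardet's theorem: a virtually nilpotent group has rational complete growth series for all generating sets only if it is virtually abelian. We also treat lamplighter groups. In particular, rational growth does not imply $\Z G$-rational complete growth, as expected by Bagnoud and Bodart. The main tool is that rationality forces the balls of the asymptotic cone to satisfy a linear wave equation.
\end{abstract}

Let $G$ be a group with a generating set $S$. All generating sets in this paper are finite and symmetric. The usual (or \emph{numerical}) growth series records the sizes of the spheres of the word metric. The \emph{complete growth series} records the spheres themselves:
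\[ G(s)=\sum_{n\ge0}A_n\,s^n\in\Z G[[s]],\qquad A_n=\sum_{\norm g_S=n}g. \]
If $G(s)$ is rational over $\Z G$, then the numerical series is rational, as one sees by sending every group element to $1$. A more restrictive property is rationality over the semiring $\N G$, where no subtraction is allowed. It holds in two classical families.

\begin{thm*}[Liardet \cite{Liardet}, Grigorchuk--Nagnibeda \cite{GN}]
If $G$ is virtually abelian, or hyperbolic, then $G(s)$ is $\N G$-rational whatever the generating set.
\end{thm*}

Negative results were obtained by Bagnoud and Bodart \cite{BB}. Using dead ends and a pumping lemma, they showed that the groups of Table \ref{table} are not $\N G$-rational, although their numerical growth series are rational \cite{DS,Stoll,Parry}. Pumping is not available over $\Z G$, because a path of the automaton may be cancelled by other paths. They left open whether rational growth and $\Z G$-rational complete growth can differ for a group, and predicted that their results remain true over $\Z G$. (The survey \cite{BGN} attributes a negative result on nilpotent groups to unpublished work of Bartholdi. We know of no written proof.)

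\begin{center}
\begin{tabular}{l|l|c|c|c}
 & Generating set & Rational growth & $\N G$-rational & $\Z G$-rational\\ \hline
$H_3(\Z)$ & any & yes & no & \textbf{no}\\
$H_{2n+1}(\Z)$ & cubical & yes & no & \textbf{no}\\
$C_2\wr\Z$ & standard & yes & no & \textbf{no}
\end{tabular}
\captionof{table}{The examples of \cite{BB}. The last column is proved here.}\label{table}
\end{center}

We confirm this prediction as far as rationality is concerned. The Heisenberg groups are covered by a classification in step $2$.

\begin{mainthm}[Theorem \ref{step2}]\label{A}
Let $G$ be a virtually $2$-step nilpotent group and $S$ any generating set. Then $G(s)$ is $\Z G$-rational if and only if $G$ is virtually abelian.
\end{mainthm}

With no restriction on the step, Liardet's theorem becomes a characterization.

\begin{mainthm}[Theorem \ref{converse}]\label{B}
A finitely generated virtually nilpotent group has $\Z G$-rational complete growth series for all generating sets if and only if it is virtually abelian.
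\end{mainthm}

For many groups of higher step we can again exclude every generating set. By Pansu's theorem, the asymptotic cone of a virtually nilpotent group $(G,S)$ is a Carnot group $N$. Its distance $d$ is defined by a norm on the first layer $V_1$, which we call the \emph{limit norm}.

\begin{mainthm}[Theorems \ref{unitriangular} and \ref{square}]\label{C}
Let $G$ be virtually nilpotent and not virtually abelian. Then $G(s)$ is not $\Z G$-rational in each of the following cases:
\begin{enumerate}[label={\normalfont(\alph*)},itemsep=0pt]
\item $G$ is virtually $\UT_n(\Z)$, and $S$ is arbitrary;
\item $G$ is virtually a $2$-generated nilpotent group, and $S$ is arbitrary;
\item $G$ is free nilpotent and $S$ is its standard generating set;
\item no plane of $V_1$, with the limit norm, is isometric to $(\R^2,\ell^1)$.
\end{enumerate}
\end{mainthm}

All three theorems come from one necessary condition, which replaces the pumping lemma. Stoll \cite{Stoll} used the volume of the limit ball to study numerical growth series. A rational complete growth series constrains the whole shape of that ball.

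\begin{mainthm}[Theorem \ref{wave}]\label{D}
Let $G$ be infinite and virtually nilpotent, with $G(s)$ rational over $\Z G$. Then the indicator function $u$ of $\{(g,t)\in N\times(0,\infty): d(e,g)\le t\}$ satisfies a left-invariant homogeneous equation
\[ (\partial_t+X_1)\cdots(\partial_t+X_m)\,u+(\text{terms of lower order})=0, \]
where $X_1,\dots,X_m\in V_1$ have norm at most $1$.
\end{mainthm}

We contradict this equation in two ways. The first is a parity count at points where $d$ is infinitesimally an even function. Such points are large-scale relatives of the saddle elements of \cite{BB}. The second uses Holmgren's uniqueness theorem, and shows that the asymptotic cone can have no dead end.

Wreath products need a different and more elementary argument.

\begin{mainthm}[Theorem \ref{lamp}]\label{E}
For every non-trivial finitely generated group $L$, the complete growth series of $G=L\wr\Z$ with respect to a standard generating set is not $\Z G$-rational.
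\end{mainthm}

All negative statements are proved over $\C G$. Two questions remain open. We do not know whether Theorem \ref{A} holds in every step; Remark \ref{remaining} describes what a counterexample would look like. We also do not settle the part of the prediction of \cite{BB} which concerns $\Z G$-algebraicity.

\section{Rationality and limit balls}\label{sec:prelim}

\subsection{Rational series}

A series $\sum a_ns^n$ with coefficients in a ring $R$ is \emph{$R$-rational} if there are a row $\mathbf a$, a square matrix $T$ and a column $\mathbf b$ over $R$ such that
\[ a_n=\mathbf a\,T^n\,\mathbf b\qquad\text{for all }n\ge0. \]
By Sch\"utzenberger's theorem \cite[Chapter 1]{BR}, these are exactly the series obtained from $R[s]$ by sums, products and quasi-inversion. This is the notion used in \cite{BB}. A $\Z G$-rational series is $\C G$-rational.

Until the end of \S\ref{sec:nil}, $G$ is an infinite finitely generated virtually nilpotent group. We fix a torsion-free nilpotent normal subgroup $H$ of finite index, and put
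\[ B_n=\sum_{h\in H,\ \norm h_S\le n}h,\qquad f(h,n)=\one\big[\norm h_S\le n\big]\quad\text{for }(h,n)\in H\times\Z. \]

\begin{lem}\label{recurrence}
If $G(s)$ is $\C G$-rational, then $\sum B_ns^n$ is $\C H$-rational. Moreover there is a non-zero finitely supported function $p\colon H\times\Z\to\C$ such that
\begin{equation}\label{eq:rec}
\sum_y p(y)f(xy)=0\qquad\text{for all }x\in H\times\N.
\end{equation}
\end{lem}
\begin{proof}
View $\C G$ as a free right $\C H$-module, whose basis is a set of coset representatives starting with $e$. Left multiplication gives a ring morphism from $\C G$ to matrices over $\C H$. The top left entry of the image of an element is its restriction to $H$. Applying this to the rational series $(1-s)^{-1}G(s)$, we get $B_n=\mathbf aT^n\mathbf b$ over $\C H$.

The ring $\C H$ is Noetherian \cite{Hall}, so the right module generated by the columns $T^i\mathbf b$ is finitely generated. Hence $\sum_{i\le k}T^i\mathbf b\,p_i=0$ for some $p_i\in\C H$ with $p_k=1$. Multiplying by $\mathbf aT^n$ gives $\sum_iB_{n+i}\,p_i=0$. This is \eqref{eq:rec}, where $p(h,i)$ is the coefficient of $h^{-1}$ in $p_i$.
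\end{proof}

\subsection{The asymptotic cone}

Identify the real Malcev completion of $H$ with its Lie algebra through the exponential map. Write this space as $V_1\oplus\dots\oplus V_c$, where the $V_j$ are rational subspaces, $V_c\neq0$, and $V_j\oplus\dots\oplus V_c$ is the $j$-th term of the lower central series. Put $V'=V_2\oplus\dots\oplus V_c$, and let $g\mapsto\hat g$ be the projection to $V_1$.

Choose rational coordinates on each $V_j$, in such a way that $\hat H=\Z^r$. The coordinates of elements of $H$ have bounded denominators. A coordinate on $V_j$ has \emph{weight} $j$, and the weight of a monomial is the sum of the weights of its factors. Let $Q=\sum_j j\dim V_j$.

The dilation $\delta_\lambda$ multiplies $V_j$ by $\lambda^j$. The rescaled group law
\[ a*_Rb=\delta_{1/R}(\delta_Ra\cdot\delta_Rb) \]
is polynomial in $a$, $b$ and $1/R$. Its limit as $R\to\infty$ is the law of a Carnot group $N$, with graded Lie algebra $\n=\bigoplus V_j$. The group $G$ is virtually abelian exactly when $c=1$. Lebesgue measure is bi-invariant for all these laws, and we normalize it so that $H$ has covolume $1$.

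A Lipschitz path in $N$ is \emph{horizontal} if its velocity, translated to the identity on the left, lies in $V_1$. A norm on $V_1$ gives a length to such paths, and so defines a proper left-invariant geodesic distance $d$. We write $d(g)=d(e,g)$. Geodesics are always length-minimizing. For every $\lambda\neq0$, the map $\delta_\lambda$ is an automorphism of $N$ and $d(\delta_\lambda g)=|\lambda|\,d(g)$.

\begin{thm}[{Pansu \cite{Pansu}, see \cite[Theorem 1.4]{Breuillard}}]
There is a norm $\norm{\cdot}$ on $V_1$, the \emph{limit norm}, for which $\norm h_S/d(h)\to1$ as $h\to\infty$ in $H$.
\end{thm}

Applying this to the powers of $h$, we get
\begin{equation}\label{eq:stable}
\|\hat h\|=\lim_{k\to\infty}\frac{\|h^k\|_S}{k}\le\norm h_S.
\end{equation}
We add a central time variable $t$ of weight $1$, extend $\delta_\lambda$ and $*_R$ accordingly, and define
\[ u(g,t)=\one[d(g)\le t]\qquad\text{on }\Omega=N\times(0,\infty). \]
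The lattice $\delta_{1/R}(H\times\Z)$ has a fundamental domain of volume $R^{-Q-1}$ which shrinks to a point, and the graph of $d$ has measure zero. So Pansu's theorem gives
\begin{equation}\label{eq:riemann}
R^{-Q-1}\sum_{x\in H\times\Z}f(x)\,\psi_R(\delta_{1/R}x)\longrightarrow\int_\Omega u\,\psi
\end{equation}
whenever $\psi_R\to\psi$ uniformly and these functions are continuous with supports in a fixed compact subset of $\Omega$.

\section{A wave equation for limit balls}\label{sec:wave}

Let $U=\bigoplus_jU_j$ be the complex enveloping algebra of $\n$, graded by weight. It is a Noetherian domain generated by $V_1$. It acts on distributions by left-invariant differential operators, with $Xw(g)=\frac{d}{d\tau}w(g\exp\tau X)|_{\tau=0}$ for $X\in\n$. The algebra of all left-invariant differential operators on $N\times\R$ is $U[\partial_t]$.

\begin{defn}
We say that $(N,d)$ \emph{satisfies a wave equation} if $\Box u=0$ on $\Omega$, in the sense of distributions, for some operator of the form
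\[ \Box=(\partial_t+X_1)\cdots(\partial_t+X_m)+\sum_jD_jZ_j \]
which is homogeneous of weight $m$. Here $X_i\in V_1$, $\norm{X_i}\le1$, $D_j\in U[\partial_t]$ and $Z_j\in V'$.
\end{defn}

Necessarily $m\ge1$. Since the layers of $V'$ have weight at least $2$, the last sum has order at most $m-1$ as a differential operator.

\begin{thm}\label{wave}
If $G(s)$ is $\C G$-rational, then $(N,d)$ satisfies a wave equation.
\end{thm}

We assume rationality for the rest of this section. We first find some equation for $u$, with no control on its form. We then find equations of the right form for the moments of $u$ along $V'$. The Artin--Rees lemma combines the two.

\subsection{Rescaling the recurrence}

\begin{lem}\label{someequation}
There is a non-zero $P\in U[\partial_t]$ such that $Pu=0$.
\end{lem}
\begin{proof}
Let $\psi\in C_c^\infty(\Omega)$. Multiply \eqref{eq:rec} by $\psi(\delta_{1/R}x)$ and sum over $x$. After a change of variable we obtain
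\[ \sum_xf(x)\,\psi_R(\delta_{1/R}x)=0,\qquad\text{where}\quad\psi_R(a)=\sum_yp(y)\,\psi\big(a*_R\delta_{1/R}(y^{-1})\big). \]
For each multi-index $\beta$ put $p_\beta=\sum_yp(y)\,(y^{-1})^\beta$. Polynomials interpolate any function on a finite set, so some $p_\beta$ is non-zero. Let $k$ be the least weight of such a $\beta$.

Expand $b\mapsto\psi(a*_Rb)$ at $b=0$ by Taylor's formula of order $k$. In $\psi_R$ the monomials of weight less than $k$ cancel. Those of weight more than $k$, and the remainder, contribute $O(R^{-k-1})$. Therefore $R^k\psi_R\to D\psi$ uniformly, with supports in a fixed compact set, where
\[ D\psi(a)=\sum_{\beta\text{ of weight }k}\frac{p_\beta}{\beta!}\,\partial_b^\beta\psi(ab)\Big|_{b=0} \]
and the product $ab$ is taken in $N\times\R$. The operator $D$ is left-invariant, and it is non-zero, as one sees at $a=e$. By \eqref{eq:riemann} we have $\int uD\psi=0$. Take for $P$ the transpose of $D$.
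\end{proof}

\subsection{Vertical moments}

Let $M=U[\partial_t]\,u$. Its elements are distributions supported in $\{d(g)\le t\}$. For $w\in M$ and a polynomial $\phi$ on $N$, we can thus define a distribution on $V_1\times(0,\infty)$ by
\[ \langle w|\phi\rangle(v,t)=\int_{V'}\phi(v+z)\,w(v+z,t)\,dz. \]
For $X\in V_1$, the vector field $X$ preserves Lebesgue measure and projects to the constant field $\partial_X$ on $V_1$. Integration by parts gives
\begin{equation}\label{eq:parts}
\langle Xw|\phi\rangle=\partial_X\langle w|\phi\rangle-\langle w|X\phi\rangle.
\end{equation}

We will use two classical facts.
\begin{itemize}
\item \emph{Fatou's lemma} \cite[Chapter 7]{BR}. Let $\Lambda$ be a unique factorization domain. If a series in $\Lambda[[s]]$ is rational over a field containing $\Lambda$, then it equals $q_1/q$, where $q_1,q\in\Lambda[s]$ are coprime over the fraction field and $q(0)=1$.
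\item \emph{Kronecker's theorem in several variables} (Boyd \cite{Boyd}, Smyth \cite{Smyth}). Let $q$ be a non-zero Laurent polynomial with integer coefficients, such that $\log|q|$ has mean zero on the unit torus. Then, up to a sign and a monomial, $q$ is a product of cyclotomic polynomials evaluated at monomials.
\end{itemize}

\begin{lem}\label{moments}
Each $\langle w|\phi\rangle$ is killed by a product of operators $\partial_t+\partial_X$ with $X\in V_1$ and $\norm X\le1$.
\end{lem}
\begin{proof}
The distributions with this property form a vector space stable under derivatives. By \eqref{eq:parts} we may assume that $w=u$ and that $\phi$ is a multiple of a monomial, with integer values on $H$. Let $\Lambda=\Z[x_1^{\pm1},\dots,x_r^{\pm1}]$ and
\[ \Phi(x,s)=\sum_{h,n}f(h,n)\,\phi(h)\,x^{\hat h}s^n\in\Lambda[[s]]. \]
The polynomials of weight at most that of $\phi$ form a finite-dimensional representation $\rho$ of $H$ by right translations, and $\phi(h)=(\rho(h)\phi)(e)$. Apply the ring morphism $h\mapsto\rho(h)x^{\hat h}$ to $B_n=\mathbf aT^n\mathbf b$. This shows that $\Phi$ is rational over $\C(x)$. Write $\Phi=q_1/q$ as in Fatou's lemma.

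Let $\norm\cdot_*$ be the dual norm, and view $\log|x|=(\log|x_i|)_i$ as a linear form on $V_1$. By \eqref{eq:stable} and polynomial growth, $\Phi$ converges absolutely on the open set
\[ \mathcal O=\big\{(x,s)\in(\C^*)^r\times\C:\ |s|<\exp(-\norm{\log|x|}_*)\big\}. \]
We claim that $q$ has no zero in $\mathcal O$. Otherwise, by continuity of roots, $q(x,\cdot)$ would have a root in $\mathcal O$ for all $x$ in some open set. This would also be a root of $q_1=q\Phi$, contradicting coprimality.

In particular, when all $|x_i|=1$, the polynomial $q(x,\cdot)$ has constant term $1$ and no root in the open unit disc. By Jensen's formula, $\log|q|$ has mean zero on the torus. So $q$ is, up to a sign and a monomial, a product of cyclotomic polynomials in non-constant monomials $x^{a_i}s^{n_i}$, for $1\le i\le l$. As $q(x,0)=1$, no $n_i$ is zero, and we may take $n_i>0$.

For every linear form $\xi$, the $i$-th factor has a zero with $\log|x|=\xi$ and $\log|s|=-\xi(a_i)/n_i$. This zero is outside $\mathcal O$, so $\xi(a_i/n_i)\le\norm\xi_*$. Hence $\norm{a_i/n_i}\le1$.

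Finally, $\Phi\cdot\prod_i(1-x^{a_i}s^{n_i})$ has finitely many non-zero coefficients. Let $\psi\in C_c^\infty(V_1\times(0,\infty))$, and let $\Delta_y\psi=\psi(\,\cdot+y)-\psi$. For large $R$, summation by parts gives
\[ \sum_{h,n}f(h,n)\,\phi(\delta_{1/R}h)\,\Big(\prod_{i=1}^lR\,\Delta_{(a_i,n_i)/R}\,\psi\Big)(\hat h/R,\,n/R)=0. \]
The points $\delta_{1/R}(h,n)$ which contribute stay in a compact subset of $\Omega$, so \eqref{eq:riemann} applies. It shows that $\prod_i(n_i\partial_t+\partial_{a_i})$ kills $\langle u|\phi\rangle$.
\end{proof}

Let $M_k$ be the set of $w\in M$ such that $\langle w|\phi\rangle=0$ for every monomial $\phi$ of weight less than $k$ in the coordinates of $V'$. The same then holds for the product of such a $\phi$ with any polynomial on $V_1$.

\begin{co}\label{killmoments}
For each $k$ there is a product $\Pi$ of operators $\partial_t+X$, with $X\in V_1$ and $\norm X\le1$, such that $\Pi u\in M_k$.
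\end{co}
\begin{proof}
We have $u\in M_0$. Let $w\in M_k$, and let $\phi$ be a monomial on $V'$ of weight at most $k$. For $X\in V_1$ the polynomial $X\phi$ has weight less than $k$, so \eqref{eq:parts} gives
\[ \langle(\partial_t+X)w|\phi\rangle=(\partial_t+\partial_X)\langle w|\phi\rangle. \]
Thus the operators $\partial_t+X$ preserve $M_k$. There are finitely many monomials of weight $k$, so by Lemma \ref{moments} a suitable product of these operators sends $w$ into $M_{k+1}$.
\end{proof}

\subsection{Main proof}

Let $J=UV'$. Since $V'$ is an ideal of $\n$, this is a graded two-sided ideal of $U$. List a basis of $V_c$, then a basis of $V_{c-1}$, and so on down to $V_2$. These elements generate $J$, and each of them is central modulo the previous ones. Such an ideal of a Noetherian ring has the \emph{Artin--Rees property} \cite[\S4.2]{MR}: if $F$ is a finitely generated left $U$-module and $F'$ is a submodule, then
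\begin{equation}\label{eq:AR}
F'\cap J^kF\subset JF'\qquad\text{for some }k.
\end{equation}

\begin{lem}\label{embedding}
There are an integer $l$ and an injective $U$-linear map $\mu\colon M\to U^l$ such that $\mu(M_{ck})\subset J^kU^l$ for all $k$.
\end{lem}
\begin{proof}
For $g=v+z\in V_1\oplus V'$, put
\[ \theta(g)=\sum_{i\ge0}\frac{(-v-z)^i}{i!}\in\prod_jU_j. \]
The component of $\theta$ in $U_j$ is a polynomial function of $g$, homogeneous of weight $j$. By the Poincar\'e--Birkhoff--Witt theorem, the coordinates of $\theta$ span all polynomials on $N$.

For a compactly supported distribution $w$ on $N$, let $\Theta(w)=\int w(g)\theta(g)\,dg$, computed componentwise. Such a distribution is determined by its polynomial moments, so $\Theta$ is injective. From $\theta(gg')=\theta(g')\theta(g)$ and integration by parts, we get $\Theta(Xw)=X\,\Theta(w)$ for $X\in\n$. So $\Theta$ is $U$-linear.

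We have $u(\cdot,t)=u(\cdot,1)\circ\delta_{1/t}$. Hence each $w\in M$ is a smooth family $(w_t)_{t>0}$ of compactly supported distributions on $N$, and the component of $\Theta(u_t)$ in $U_j$ is $t^{Q+j}$ times that of $\Theta(u_1)$. Applying elements of $U[\partial_t]$, we see that for every $w\in M$
\[ \Theta(w_t)=\sum_{i\ge0}t^i\mu_i(w)\qquad\text{with }\mu_i(w)\in U, \]
the sum being finite in each component. The maps $\mu_i\colon M\to U$ are $U$-linear, and their kernels have trivial intersection.

Define the rank of a $U$-module as its dimension after tensoring with the skew field of fractions of $U$. The rank is additive in exact sequences. Write the operator of Lemma \ref{someequation} as $P=\sum_{i\le b}P_i\partial_t^i$, with $P_i\in U$ and $P_b\ne0$. The relations $\partial_t^jPu=0$ show that $M$ has rank at most $b$.

Let $K_i$ be the common kernel of $\mu_0,\dots,\mu_{i-1}$. The rank of $K_i$ is constant from some index $l$ on. For $i\ge l$, the module $K_i/K_{i+1}$ has rank zero and embeds in the domain $U$, so it is zero. Thus $K_l=\bigcap_iK_i=0$, and $\mu=(\mu_0,\dots,\mu_{l-1})$ is injective.

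Finally let $w\in M_{ck}$, and expand the powers of $v+z$ in $\theta$. The terms with at least $k$ factors $z$ take their values in $J^k$. The other terms have degree less than $k$ in $z$, hence weight less than $ck$ in $z$, and they integrate to zero against $w_t$. So $\mu_i(w)\in J^k$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wave}]
Take $k$ as in \eqref{eq:AR} for the submodule $\mu(M)\subset U^l$. Lemma \ref{embedding} gives $M_{ck}\subset JM$. By Corollary \ref{killmoments}, there is a product $\Pi=(\partial_t+X_1)\cdots(\partial_t+X_m)$ with $\norm{X_i}\le1$ and
\[ \Pi u\in M_{ck}\subset JM=J[\partial_t]\,u. \]
So $(\Pi+E)u=0$ for some $E\in J[\partial_t]$. Since $u$ is invariant under positive dilations, each homogeneous component of $\Pi+E$ kills $u$. The component of weight $m$ is the required operator $\Box$.
\end{proof}

\section{Even points and dead ends}

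We now give two obstructions to the existence of a wave equation.

\subsection{Even points}

The automorphism $\alpha=\delta_{-1}$ is an isometry of $(N,d)$ and acts as $-1$ on $V_1$. It is available because $S$ is symmetric, and it need not come from an automorphism of $G$.

\begin{defn}
A point $g\in N$ is \emph{even} if $g\ne e$ and $\alpha(g)=g$, that is, if $g$ is a non-zero element of $V_2\oplus V_4\oplus\cdots$.
\end{defn}

Even points exist as soon as $c\ge2$. The next proof counts fixed points modulo $2$, as in Smith theory.

\begin{prop}\label{parity}
Suppose that the function $d$ is Lipschitz, for a Euclidean norm on $\n$, in a neighbourhood of some even point $g$. Then $(N,d)$ satisfies no wave equation.
\end{prop}
\begin{proof}
Suppose that $\Box u=0$. The functions
\[ b_\varepsilon(h)=\frac{d(g\,\delta_\varepsilon h)-d(g)}\varepsilon \]
vanish at $e$, are $1$-Lipschitz for $d$, and are $\alpha$-invariant. Along some sequence $\varepsilon\to0$ they converge locally uniformly. The points $g\,\delta_\varepsilon h$ and $g\,\delta_\varepsilon\hat h$ are at Euclidean distance $O(\varepsilon^2)$, so $b_\varepsilon(h)-b_\varepsilon(\hat h)\to0$. The limit therefore has the form $b(\hat h)$, where $b\colon V_1\to\R$ is continuous and
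\[ b(0)=0,\qquad b(-v)=b(v). \]

The operator $\Box$ is left-invariant and homogeneous. Hence, on the region $t>-d(g)/\varepsilon$, it kills the function
\[ u\big(g\,\delta_\varepsilon h,\ d(g)+\varepsilon t\big)=\one[b_\varepsilon(h)\le t]. \]
These functions converge almost everywhere to $w(\hat h,t)$, where $w(v,t)=\one[b(v)\le t]$. The fields $Z_j$ kill every function of $(\hat h,t)$, so
\[ \prod_{i=1}^m(\partial_t+\partial_{X_i})\,w=0\qquad\text{on }V_1\times\R. \]
The difference operator $\Delta_{(X,1)}$ is the composition of $\partial_t+\partial_X$ with an average of translations. It follows that $\prod_i\Delta_{(X_i,1)}\Delta_{(-X_i,1)}\,w=0$ almost everywhere.

For $I\subset\{1,\dots,m\}$ put $X_I=\sum_{i\in I}X_i$. For all but finitely many $t$, each translate of $w$ in the last identity is constant near $(0,t)$. For these $t$ we get
\[ \sum_{I,I'}(-1)^{|I|+|I'|}\ \one\big[\,b(X_I-X_{I'})\le t+|I|+|I'|\,\big]=0. \]
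Since $b$ is even, the terms $(I,I')$ and $(I',I)$ are equal. So the sum of the diagonal terms is even. That sum is the number of $I$ with $t+2|I|\ge0$, which equals $1$ for $-2m<t<-2m+2$. This is a contradiction.
\end{proof}

The Lipschitz hypothesis can be checked on paths.

\begin{defn}
A horizontal path $\gamma$ starting at $e$ is \emph{regular} if the subspaces $\Ad_{\gamma(\tau)}V_1$ together span $\n$. Otherwise it is \emph{abnormal}.
\end{defn}

The following fact is known, see Le Donne and Nicolussi Golo \cite{LDNG}. We include the short proof.

\begin{lem}\label{lipschitz}
If all geodesics from $e$ to $g$ are regular, then $d$ is Lipschitz near $g$ for a Euclidean norm $|\cdot|$.
\end{lem}
\begin{proof}
Otherwise there are $g_k,g_k'\to g$ with $d(g_k')-d(g_k)>k\,|g_k'-g_k|$. Choose constant-speed geodesics $\gamma_k\colon[0,1]\to N$ from $e$ to $g_k$. We may assume that they converge uniformly to a geodesic $\gamma$ from $e$ to $g$. Pick times $\tau_1\le\dots\le\tau_q$ and vectors $Y_j\in V_1$ such that the $\Ad_{\gamma(\tau_j)}Y_j$ form a basis of $\n$.

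For $a\in\R^q$, insert in $\gamma_k$ the straight segment $a_jY_j$ at time $\tau_j$, for each $j$. The new path has length $d(g_k)+O(|a|)$ and ends at $\Psi_k(a)\,g_k$, where
\[ \Psi_k(a)=\prod_{j=1}^q\exp\big(a_j\Ad_{\gamma_k(\tau_j)}Y_j\big). \]
The maps $\Psi_k$ converge locally in $C^1$ to a map with invertible differential at $0$. By the inverse function theorem, for large $k$ we can solve $\Psi_k(a)=g_k'g_k^{-1}$ with $|a|=O(|g_k'-g_k|)$, uniformly in $k$. This contradicts the choice of $g_k$ and $g_k'$.
\end{proof}

Combining Theorem \ref{wave}, Proposition \ref{parity} and Lemma \ref{lipschitz}, we get a criterion which does not involve the generating set.

\begin{co}\label{criterion}
If some even point of $N$ is not the endpoint of an abnormal path, then $G(s)$ is not $\C G$-rational for any generating set.
\end{co}

\subsection{Dead ends}

In a geodesic space, the counterpart of a dead end is a point beyond which geodesics from $e$ cannot be continued.

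\begin{prop}\label{extension}
Suppose that $(N,d)$ satisfies a wave equation. Then for all $g\in N$ and $0<\ell<d(g)$, there is a point $g'$ with $d(g,g')=\ell$ and $d(g')=d(g)+\ell$.
\end{prop}
\begin{proof}
We use Holmgren's theorem \cite[Theorem 8.6.5]{Hormander}. It states that if a distribution solves a linear equation with analytic coefficients, and vanishes on one side of a non-characteristic $C^1$ hypersurface, then it vanishes in a neighbourhood of that hypersurface.

Suppose there is no such $g'$. By compactness there is $\kappa\in(0,1)$ such that $d(g')<d(g)+\kappa\ell$ whenever $d(g,g')=\ell$. Put
\[ \psi(x)=\kappa\int_Nd(g,yx)\,\chi(y)\,dy, \]
where $\chi$ is a smooth probability density supported near $e$. Then $\psi$ is smooth and $\kappa$-Lipschitz for $d$, so $|X_i\psi|\le\kappa$ for all $i$. If the support of $\chi$ is small enough, then $d-\psi$ is larger at $g$ than anywhere on the sphere of radius $\ell$ around $g$. So it has a local maximum at some point $x_0$ of the open ball, and $x_0\neq e$.

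The function $1-u$ is killed by $\Box$, and its support is $\{t\le d(x)\}$. This support contains $(x_0,d(x_0))$. Near that point, it lies on one side of the hypersurface
\[ t-\psi(x)=d(x_0)-\psi(x_0). \]
The principal symbol of $\Box$ at the conormal $dt-d\psi$ is $\prod_i(1-X_i\psi)$, which is not zero. This contradicts Holmgren's theorem.
\end{proof}

To find geodesics which cannot be continued, we follow Hakavuori and Le Donne \cite{HLD}, who did so for strictly convex norms. A \emph{tangent} of a geodesic $\gamma$ at an interior time $\tau_0$ is a locally uniform limit of the curves
\[ \tau\mapsto\delta_{1/\varepsilon}\big(\gamma(\tau_0)^{-1}\gamma(\tau_0+\varepsilon\tau)\big) \]
along a sequence $\varepsilon\to0$. The construction can be iterated at time $0$.

\begin{thm}[{Hakavuori--Le Donne \cite[Corollary 1.4]{HLD}}]
In a Carnot group of step $c\ge2$, with any norm on $V_1$, every $(c-1)$ times iterated tangent of a geodesic projects to a geodesic of the normed space $V_1$.
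\end{thm}

\begin{prop}\label{norms}
Suppose that $c\ge2$ and that $(N,d)$ satisfies a wave equation.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item There are unit vectors $X,Y\in V_1$ with $\norm{Y+X}=\norm{Y-X}=2$. They span a plane isometric to $(\R^2,\ell^1)$.
\item Suppose that the limit norm is the $\ell^1$ norm in a basis $e_1,\dots,e_r$. Let $\n_i$ be the subalgebra generated by the $e_j$ with $j\ne i$. Then $V_c\subset\n_i$ for some $i$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g\ne e$, and let $\rho$ be a geodesic from $g$ to a point $g'$ given by Proposition \ref{extension}. Choose $c-1$ sequences of scales along which the successive one-sided tangents of $\rho$ at $g$ exist. Let $Y\in V_1$ be the projection of the last tangent at time $1$.

For any geodesic $\gamma$ from $e$ to $g$, the concatenation of $\gamma$ and $\rho$ is a geodesic. Take an iterated tangent of it at $g$, along subsequences of the chosen scales. Its projection is a geodesic of $V_1$, which passes at times $-1,0,1$ through points $-X,0,Y$. Hence
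\begin{equation}\label{eq:face}
\norm X=\norm Y=1,\qquad\norm{X+Y}=2.
\end{equation}
The vector $Y$ does not depend on $\gamma$. If $\hat\gamma$ has a left derivative at its endpoint, then $X$ is that derivative.

(i) Take $g$ even. Then $\alpha\circ\gamma$ is also a geodesic from $e$ to $g$, and it gives \eqref{eq:face} with $-X$ in place of $X$. By convexity, $\norm{aX+bY}=|a|+|b|$ for all $a,b\in\R$.

(ii) Otherwise we can take $g\in V_c$ outside all the $\n_i$. Let $\gamma\colon[0,\ell]\to N$ be a geodesic from $e$ to $g$, and extend it by $\gamma(\tau+\ell)=g\gamma(\tau)$. Since $g$ is central, each path $\tau\mapsto\gamma(\tau_0)^{-1}\gamma(\tau_0+\tau)$ on $[0,\ell]$ is again a geodesic from $e$ to $g$. So $\norm{\hat\gamma'(\tau_0)+Y}=2$ for almost all $\tau_0$.

Choose $i$ with $Y_i\ne0$. Equality in the $\ell^1$ triangle inequality forces $Y_i\,\hat\gamma_i'\ge0$ almost everywhere. As $\hat\gamma$ is a closed curve, $\hat\gamma_i$ vanishes identically. Thus $\gamma$ stays in the subgroup with Lie algebra $\n_i$, contrary to the choice of $g$.
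\end{proof}

\section{Non-rationality for nilpotent groups}\label{sec:nil}

\subsection{Groups of step two}

\begin{thm}\label{step2}
Let $G$ be virtually $2$-step nilpotent and not virtually abelian. Then $G(s)$ is not $\C G$-rational for any generating set.
\end{thm}
\begin{proof}
Here $\n=V_1\oplus V_2$ with $V_2\ne0$. By Sard's theorem, the map
\[ \beta\colon V_1^{2r}\to V_2,\qquad\beta(a_1,b_1,\dots,a_r,b_r)=\sum_i[a_i,b_i] \]
has a regular value $z\ne0$. This is an even point. Let $\gamma$ be a horizontal path from $e$ to $z$, and let $W\subset V_1$ be the span of $\hat\gamma$.

The path $\gamma$ stays in $W\oplus[W,W]$. So $z=\beta(a_1,\dots,b_r)$ for some $a_i,b_i\in W$. The differential of $\beta$ at this point is onto, and its image lies in $[W,V_1]$. Hence $[W,V_1]=V_2$. Since $\Ad_{\gamma(\tau)}X=X+[\hat\gamma(\tau),X]$ and $\gamma(0)=e$, the spaces $\Ad_{\gamma(\tau)}V_1$ span $V_1\oplus[W,V_1]=\n$. So $\gamma$ is regular, and Corollary \ref{criterion} applies.
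\end{proof}

Together with Liardet's theorem, this proves Theorem \ref{A}.

\subsection{Unitriangular groups}

\begin{thm}\label{unitriangular}
Let $G$ be virtually $\UT_n(\Z)$ with $n\ge3$. Then $G(s)$ is not $\C G$-rational for any generating set.
\end{thm}
\begin{proof}
Here $N=\UT_n(\R)$ and $V_j$ is the $j$-th superdiagonal. As in \cite{LDMOPV}, we study abnormal paths inside the ambient matrix algebra. Let $F_j=\langle e_j,\dots,e_n\rangle\subset\R^n$, with $F_j=0$ for $j>n$.

Suppose that $\gamma$ is an abnormal path from $e$ to $g$. Then there is a non-zero strictly lower triangular matrix $\eta$ such that $\tr(\eta\,\gamma(\tau)X\gamma(\tau)^{-1})=0$ for all $X\in V_1$ and all $\tau$. Let $\eta_j(\tau)$ be the part of $\gamma(\tau)^{-1}\eta\,\gamma(\tau)$ on the $j$-th diagonal. We have
\[ \eta_{-1}\equiv0,\qquad\eta_j'=[\eta_{j-1},\hat\gamma'],\qquad\eta_j(0)=0\ \text{ for }j\ge0. \]
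By induction $\eta_j\equiv0$ for all $j\ge-1$. At the two ends of $\gamma$, this says
\begin{equation}\label{eq:flags}
\eta F_j\subset F_{j+2}\quad\text{and}\quad\eta(gF_j)\subset gF_{j+2}\qquad\text{for all }j.
\end{equation}

The even points are the non-trivial elements of $N$ which preserve the span of the $e_i$ with $i$ odd, and the span of the $e_i$ with $i$ even. Choose such a $g$ so that, in each of these two subspaces, the flags induced by $(F_j)$ and $(gF_j)$ are transverse. This holds generically, since it amounts to the non-vanishing of the upper right minors of two unitriangular matrices. There is then a basis $f_1,\dots,f_n$ with
\[ F_j=\langle f_i:i\ge j\rangle,\qquad gF_j=\langle f_i:\sigma(i)\ge j\rangle, \]
where the permutation $\sigma$ reverses the order of the odd indices and the order of the even indices. Note that $|\sigma(i)-(n+1-i)|\le1$.

Suppose that \eqref{eq:flags} holds and that $f_k$ occurs in $\eta f_i$. Then $k\ge i+2$ and $\sigma(k)\ge\sigma(i)+2$. This is impossible, because $\sigma(k)-\sigma(i)\le i-k+2\le0$. So $\eta=0$. Thus no abnormal path ends at $g$, and Corollary \ref{criterion} applies.
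\end{proof}

\subsection{Arbitrary step}

\begin{thm}\label{square}
Let $G$ be virtually nilpotent and not virtually abelian. Then $G(s)$ is not $\C G$-rational in cases {\normalfont(b)}, {\normalfont(c)} and {\normalfont(d)} of Theorem \ref{C}.
\end{thm}
\begin{proof}
Suppose it is. By Theorem \ref{wave}, we may use Proposition \ref{norms}. Part (i) excludes case (d).

In case (b) we have $r=2$, so (i) says that the limit norm is an $\ell^1$ norm. Both subalgebras $\n_i$ are then lines in $V_1$, which contradicts (ii).

In case (c) the limit norm is the $\ell^1$ norm in the basis of free generators, by \eqref{eq:stable}. For $j\ne i$, the element $(\operatorname{ad}e_j)^{c-1}e_i$ of $V_c$ is not in $\n_i$. This again contradicts (ii).
\end{proof}

\begin{thm}\label{converse}
Every finitely generated virtually nilpotent group $G$ which is not virtually abelian has a generating set for which $G(s)$ is not $\C G$-rational.
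\end{thm}
\begin{proof}
The group $G$ acts on $V_1$ by conjugation, through the finite group $G/H$. Fix an invariant Euclidean norm $|\cdot|$ and a generating set $S_0$. For large $R$, choose a finite symmetric set $\Sigma\subset H$ which projects onto $\{a\in\hat H:|a|\le R\}$, and let $S=S_0\cup\Sigma$. We show that the limit norm is nearly Euclidean.

Fix a set of representatives of $G/H$ containing $e$. Given $h=s_1\cdots s_n\in H$ with $s_j\in S$, let $y_j$ be the representative of $s_1\cdots s_j$. Then $h$ is the product of the elements $y_{j-1}s_jy_j^{-1}$ of $H$. If $s_j\in\Sigma$, then $y_j=y_{j-1}$, and this factor has a projection of Euclidean norm at most $R$. If $s_j\in S_0$, the factor belongs to a finite set which does not depend on $R$. So $|\hat h|\le R\norm h_S$ when $R$ is large, and \eqref{eq:stable} gives $|v|\le R\norm v$ for all $v\in V_1$.

By \eqref{eq:stable} again, the unit ball of the limit norm contains the convex hull of $\hat\Sigma$. For large $R$ this hull contains the Euclidean ball of radius $\frac34R$. Hence
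\[ \tfrac34R\norm v\le|v|\le R\norm v. \]
Vectors $X,Y$ as in Proposition \ref{norms}(i) would then satisfy
\[ \tfrac92R^2\le|Y+X|^2+|Y-X|^2=2|X|^2+2|Y|^2\le4R^2, \]
which is absurd. So $(N,d)$ satisfies no wave equation, and we conclude by Theorem \ref{wave}.
\end{proof}

Together with Liardet's theorem, this proves Theorem \ref{B}.

\begin{rmk}\label{remaining}
Suppose that $G$ is virtually nilpotent but not virtually abelian, and that $G(s)$ is rational for some $S$. By the results above, $N$ has step and rank at least $3$, and the limit norm contains an $\ell^1$ plane. Moreover every geodesic of $N$ can be extended, and every even point is joined to $e$ by an abnormal geodesic. We expect that no such pair $(G,S)$ exists, but we have not proved it.
\end{rmk}

\section{Lamplighter groups}

Let $L$ be a non-trivial group with generating set $S_L$. Elements of $G=L\wr\Z$ are pairs $(\Phi,y)$, where $\Phi\colon\Z\to L$ is a finitely supported configuration of lamps and $y\in\Z$ is the position. The standard generating set is $S=S_L\cup\{t^{\pm1}\}$. Multiplying on the right by $t^{\pm1}$ changes the position, and multiplying by an element of $S_L$ changes the lamp at the current position.

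The saddle elements of \cite{BB} have two distant lit lamps. We use the same geometry, with a bound on the rank of a matrix in place of the pumping lemma.

\begin{thm}\label{lamp}
The complete growth series of $(L\wr\Z,S)$ is not $\C G$-rational.
\end{thm}
\begin{proof}
Suppose that $A_n=\mathbf aT^n\mathbf b$, where $T$ has size $k$. Let $C$ be an integer bounding the lengths of the group elements which occur in $\mathbf a$, $T$ and $\mathbf b$. Fix $\ell\in L\setminus\{e\}$ and an integer $D>C$.

Through the map $(\Phi,y)\mapsto(\Phi(-D),\Phi(D),y)$, right multiplication induces an action of $G$ on $L\times L\times\Z$. For $|x|,|y|<D-C$, put
\[ K(x,y)=\sum_{g\,:\ (e,e,x)\cdot g=(\ell,\ell,y)}s^{\norm g_S}\ \in\Z[[s]]. \]
We estimate the rank of the matrix $K$ over $\C((s))$ in two ways.

Expanding $\sum_n\mathbf aT^n\mathbf b\,s^n$ expresses $K(x,y)$ as a weighted sum over walks on the set of states $L\times L\times\Z\times\{1,\dots,k\}$. The first and last steps, which come from $\mathbf a$ and $\mathbf b$, are too far from $\pm D$ to change the two marked lamps. Cut each walk just before the first step which changes one of these lamps. At that moment the state is $(e,e,p,i)$, with $p$ within distance $C$ of $\pm D$. Summing separately over the two parts of the walk, we get
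\[ K(x,y)=\sum_{p,i}K'_{p,i}(x)\,K''_{p,i}(y) \]
for some power series $K'_{p,i}(x)$ and $K''_{p,i}(y)$. So $K$ has rank at most $k(4C+2)$.

On the other hand, the elements $g$ counted by $K(x,y)$ are those with $t^xg=(\Phi,y)$ and $\Phi(\pm D)=\ell$. Let $a\le-D$ and $b\ge D$ be the extreme points of the support of $\Phi$. The shortest walk on $\Z$ from $x$ to $y$ which visits $a$ and $b$ has length $2(b-a)-|x-y|$. Hence
\[ \norm g_S=\sum_{p\in\Z}\norm{\Phi(p)}_{S_L}+2(b-a)-|x-y|. \]
Summing over $\Phi$ gives $K(x,y)=\kappa(s)\,s^{-|x-y|}$, where the series $\kappa$ is non-zero and does not depend on $x,y$. The matrix $(s^{-|x-y|})$ on $n$ consecutive integers has determinant $(1-s^{-2})^{n-1}\ne0$. So $K$ has rank $2(D-C)-1$, which is a contradiction for large $D$.
\end{proof}

\end{document}
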